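\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Tight Lagrangian submanifolds in rank two]{Tight Lagrangian submanifolds of Hermitian symmetric spaces of rank two}
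\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1991 Oh asked for the tight Lagrangian submanifolds of compact Hermitian symmetric spaces other than $\C P^n$, and whether all of them are real forms. We solve this problem for every irreducible space of rank two, in particular for the complex quadrics $Q_n$, $n\geq3$. The globally tight Lagrangian submanifolds are exactly the real forms. In each quadric there is one further one-parameter family of tight Lagrangian submanifolds, and in the other spaces there is none. The proof rests on an identity for the second fundamental form which resembles the invariant Weyl identity for isoparametric hypersurfaces.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a Hermitian symmetric space of compact type and let $G$ be the identity component of its isometry group. Throughout, Lagrangian submanifolds $L\subset X$ are closed, connected and embedded, and $b(L)=\dim H_*(L;\Z_2)$. If $g\in G$ is close to the identity and $gL$ is transversal to $L$, then Morse theory gives $\#(L\cap gL)\geq b(L)$. Oh \cite{oh} called $L$ \emph{tight} if equality holds for all such $g$. He called $L$ \emph{globally tight} if $\#(L\cap gL)=b(L)$ for every $g\in G$ for which the intersection is transversal.

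\smallskip

The standard examples are the \emph{real forms}, i.e.\ the non-empty fixed point sets of antiholomorphic isometric involutions. They are globally tight, see Tanaka and Tasaki \cite{tt}. Oh proved that a tight Lagrangian submanifold of $\C P^n$ is a real form if $n\geq2$ and a circle if $n=1$. He posed the problem of classifying the tight Lagrangian submanifolds of the other Hermitian symmetric spaces, and asked whether the real forms are the only ones. Iriyeh and Sakai \cite{is} solved the problem for $\Sph^2\times\Sph^2$, where one finds the totally geodesic sphere and the products of circles. Gorodski and Podest\`a \cite{gp} classified the tight Lagrangian $\Z_2$-homology spheres in irreducible compact homogeneous K\"ahler manifolds. To our knowledge, no classification without a topological assumption was available for any irreducible space of rank greater than one.

\smallskip

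Here we give such a classification for all irreducible spaces of rank two. These are the quadrics $Q_n$ with $n\geq3$, the Grassmannians $Gr_2(\C^m)$ with $m\geq5$, and the spaces $\SO(10)/\mathrm{U}(5)$ and $E_6/(\mathrm{U}(1)\cdot\mathrm{Spin}(10))$.

\smallskip

We regard $Q_n$ as the space of oriented great circles of $\Sph^{n+1}$. For $\Gamma\in Q_n$ and $0<\phi<\pi$, let $L(\Gamma,\phi)$ be the set of oriented great circles which cross $\Gamma$ at the angle $\phi$. This is one of the homogeneous Lagrangian submanifolds in the list of Ma and Ohnita \cite{mo}. It is a real form only for $\phi=\pi/2$.

\begin{theorema}
Let $n\geq 3$. A Lagrangian submanifold of $Q_n$ is tight if and only if it is a real form or one of the submanifolds $L(\Gamma,\phi)$. It is globally tight if and only if it is a real form.
\end{theorema}

Thus Oh's question has a negative answer for tightness in every quadric, and a positive answer for global tightness. In the remaining spaces the two notions agree.

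\begin{theoremb}
Let $X$ be an irreducible Hermitian symmetric space of compact type and rank two which is not a quadric. A Lagrangian submanifold of $X$ is tight if and only if it is globally tight, and this holds if and only if it is a real form.
\end{theoremb}

Our method has a parallel in Siffert's work \cite{siffert} on isoparametric hypersurfaces. She describes such a hypersurface by two tensors on the associated Lagrangian submanifold of $Q_n$. One is the second fundamental form $\alpha$, and the other, $B\otimes B^{-1}$, records the position of the tangent space. She differentiates the vanishing conditions satisfied by $\alpha$ and eliminates $\nabla\alpha$ with the Codazzi equation. This turns Karcher's Weyl identities into a single algebraic relation between the two tensors.

\smallskip

Our argument has a similar pattern, with tightness in the place of constant principal curvatures. A tight Lagrangian submanifold is taut in the Lie algebra of $G$, a point of view which underlies \cite{oh,is,gp} as well. Hence it satisfies a Dupin condition. We write this condition without choosing a frame, differentiate it, and eliminate $\nabla\alpha$. The result, Theorem~\ref{weyl}, relates $\alpha$ to the position of the tangent space at a single point. In rank two it forces the tangent space to be that of a real form.

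\smallskip

Theorem~\ref{weyl} holds in every rank, but we do not solve Oh's problem in rank greater than two, nor for reducible spaces. The appendix shows that new solutions of our identity appear in $\Sph^2\times\Sph^2\times\Sph^2$.

\smallskip

Section~\ref{sec1} collects the known results we use. Section~\ref{sec2} introduces two tensors on a Lagrangian submanifold. In Section~\ref{sec3} we derive the identity and evaluate it in rank two. Theorems A and B are proved in Section~\ref{sec4}.

\section{Preliminaries}\label{sec1}
Let $X$ have complex dimension $n$, and let $\fg$ be the Lie algebra of $G$.

\subsection*{The standard embedding}
For a suitable invariant inner product on $\fg$, the space $X$ is isometric to an adjoint orbit with the following properties. At each $p\in X$ we have the Cartan decomposition $\fg=\fk\oplus\fm$, where $\fk=\ker\ad p$ and $\fm=T_pX$, and the complex structure is $J=\ad p|_{\fm}$. Since $[\fm,\fm]\subset\fk$,
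\begin{equation}\label{brackets}
[Ju,v]=-[u,Jv]=[Jv,u],\qquad [Ju,Jv]=[u,v]\qquad(u,v\in\fm).
\end{equation}
The second fundamental form of $X\subset\fg$ is $(u,v)\mapsto[Ju,v]$, and it is parallel. Up to sign, the curvature tensor of $X$ is $\ip{[u,v]}{[w,y]}$.

\smallskip

For $\eta\in\fg$ let $h_\eta(x)=\ip{\eta}{x}$ be the height function. The Killing field of $\eta$ is $x\mapsto[\eta,x]=-J\grad h_\eta$. For $u\in\fm$ we define $u^3\in\fm$ by
\begin{equation}\label{cube}
\ip{u^3}{w}=\ip{[Ju,u]}{[Ju,w]}\qquad(w\in\fm).
\end{equation}
Thus $4u^3$ is the gradient of $u\mapsto|[Ju,u]|^2$.

\subsection*{Normal form in rank two}
Let $X$ be irreducible of rank two. By the polysphere theorem \cite{wolf}, every $u\in\fm$ can be written as
\[
u=s_1e_1+s_2e_2,\qquad s_1\geq s_2\geq0.
\]
Here $e_j,Je_j\in\fm$ and $p_j\in\fk$ span, for $j=1,2$, two commuting subalgebras with
\[
[p_j,e_j]=Je_j,\qquad[e_j,Je_j]=p_j,\qquad[Je_j,p_j]=e_j.
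\]
We scale the inner product so that these six vectors are orthonormal, and put $t_j=s_j^2$. Then
\[
u^3=s_1^3e_1+s_2^3e_2,\qquad |u|^2=t_1+t_2,\qquad|[Ju,u]|^2=t_1^2+t_2^2.
\]
In particular, the symmetric polynomials in $t_1,t_2$ are polynomials in $u$.

\smallskip

The restricted root system is of type $C_2$ or $BC_2$. Hence $u$ is regular if $s_1>s_2>0$, and its centralizer in $\fm$ is then $\Span\{e_1,e_2\}=\Span\{u,u^3\}$. At such a point, differentiating the formulas for $|u|^2$ and $|[Ju,u]|^2$ gives
\begin{equation}\label{dt}
dt_j(w)=2s_j\ip{e_j}{w}.
\end{equation}

\subsection*{Real forms}
Real forms are connected, totally geodesic and Lagrangian \cite{takeuchi}. An antiholomorphic isometric involution of $X$ is the restriction of $-\theta$ for an involutive automorphism $\theta$ of $\fg$. So every real form is the intersection of $X$ with a linear subspace of $\fg$.

\smallskip

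Two congruent real forms $L_0,L_1$ which meet transversally have exactly $b(L_0)$ common points \cite{tt,takeuchi2}. In other words, real forms are globally tight. The real forms were classified by Leung \cite{leung} and Takeuchi \cite{takeuchi}. Table~\ref{table} gives the result in rank two.

\begin{table}[h]
\caption{Real forms of the irreducible spaces of rank two}\label{table}
\begin{tabular}{l|l}
\hline
$X$ & real forms\\ \hline
$Q_n$, $n\geq3$ & $(\Sph^k\times\Sph^{n-k})/\Z_2$, $0\leq k\leq n/2$\\
$Gr_2(\C^m)$, $m\geq5$ & $Gr_2(\R^m)$, and $\mathbb{H}P^{m/2-1}$ if $m$ is even\\
$\SO(10)/\mathrm{U}(5)$ & $\SO(5)$\\
$E_6/(\mathrm{U}(1)\cdot\mathrm{Spin}(10))$ & $\mathbb{O}P^2$ and $Gr_2(\mathbb{H}^4)/\Z_2$\\ \hline
\end{tabular}
\end{table}

\subsection*{Taut submanifolds}
A closed connected submanifold $L$ of Euclidean space is \emph{taut} if every squared distance function which is a Morse function on $L$ has exactly $b(L)$ critical points. Since $X$ lies in a sphere about the origin, a submanifold $L\subset X$ is taut in $\fg$ if and only if the same holds for the height functions. For such submanifolds Ozawa's theorem reads as follows.

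\begin{theorem}[\cite{ozawa}]\label{ozawa}
Let $L\subset X$ be taut and let $p$ be a critical point of $h_\eta|_L$. The component of the critical set through $p$ is a closed submanifold whose tangent space at $p$ is the kernel of the Hessian of $h_\eta|_L$.
\end{theorem}

The next lemma is known, compare \cite{oh,is,gp}. We include the short proof.

\begin{lemma}\label{taut}
A tight Lagrangian submanifold is taut.
\end{lemma}
\begin{proof}
Let $h_\eta|_L$ be a Morse function with $k$ critical points. In a Weinstein neighbourhood of $L$, the submanifold $\exp(t\eta)L$ is for small $t$ the graph of a one-form $t\beta_t$. Here $\beta_t$ depends smoothly on $t$, and $\beta_0=\pm d(h_\eta|_L)$. For small $t\neq0$ the form $\beta_t$ has exactly $k$ zeros, all of them non-degenerate. So $\exp(t\eta)L$ meets $L$ transversally in $k$ points, and $k=b(L)$.
\end{proof}

\section{The invariants of a Lagrangian submanifold}\label{sec2}
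Let $L\subset X$ be Lagrangian. We fix $p\in L$ and write $V=T_pL$. Then $\fm=V\oplus JV$, and the normal space of $L$ in $\fg$ is $\fk\oplus JV$. In this section $u,v,w,y\in V$.

\subsection{The tensors $\alpha$ and $E$}
We write the second fundamental form of $L$ in $X$ as $J\alpha(u,v)$ with $\alpha(u,v)\in V$. Since $L$ is Lagrangian, the tensor $\alpha(u,v,w)=\ip{\alpha(u,v)}{w}$ is totally symmetric. The second fundamental form of $L$ in $\fg$ is
\begin{equation}\label{Pi}
\Pi(u,v)=[Ju,v]+J\alpha(u,v).
\end{equation}
The point $p$ is critical for $h_\eta|_L$ if and only if $\eta\in\fk\oplus JV$, and the Hessian is then $\ip{\eta}{\Pi(\cdot,\cdot)}$.

\begin{definition}
We put $E(u,v;w,y)=\ip{[Ju,v]}{[w,y]}$.
\end{definition}

This tensor is symmetric in its first two and skew-symmetric in its last two entries. By \eqref{brackets} and \eqref{cube},
\begin{equation}\label{Ecube}
E(u,u;u,w)=\ip{u^3}{Jw}.
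\end{equation}

\begin{lemma}\label{triple}
If $u^3\in V$ for all $u\in V$, then $E=0$ and there is a real form through $p$ with tangent space $V$.
\end{lemma}
\begin{proof}
By \eqref{Ecube} we have $E(u,u;u,w)=0$. Differentiating with respect to $u$ in the direction $v$ gives $2E(u,v;u,w)=-E(u,u;v,w)$. Exchanging $v$ and $w$ gives $2E(u,w;u,v)=E(u,u;v,w)$. The Jacobi identity now yields
\[
0=E(u,u;v,w)+E(u,v;w,u)+E(u,w;u,v)=2E(u,u;v,w).
\]
Hence $E=0$. By \eqref{brackets}, the curvature tensor of $X$ then vanishes whenever an odd number of its entries lie in $JV$ and the others in $V$. So it is preserved by the reflection of $\fm$ in $V$. As $X$ is symmetric and simply connected, this reflection extends to an isometric involution of $X$. The extension is antiholomorphic because $J$ is parallel.
\end{proof}

\begin{remark}\label{quadric}
For $X=Q_n$, let $q$ be the standard complex bilinear form on $\fm\cong\C^n$. Then $u^3$ is a constant multiple of $2|u|^2u-q(u,u)\bar u$. So \eqref{Ecube} is a non-zero multiple of $\operatorname{Im}\big(q(u,u)\overline{q(u,w)}\big)$, the tensor on the right hand side of the Codazzi equation in \cite{siffert}. It vanishes identically if and only if all eigenvalues of the invariant $B\otimes B^{-1}$ of \cite{siffert} are real.
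\end{remark}

\subsection{The Codazzi equation}
\begin{lemma}\label{codazzi}
The $\fk$-component of $(\nabla_u\Pi)(u,u)$ is $3[u,\alpha(u,u)]$. Moreover,
\begin{equation}\label{cod}
\ip{(\nabla_u\Pi)(u,u)}{Jw}=(\nabla_u\alpha)(u,u,w)-\ip{u^3}{Jw}=(\nabla_w\alpha)(u,u,u).
\end{equation}
\end{lemma}
\begin{proof}
Extend $v$ and $w$ to vector fields on $L$ which are parallel at $p$. Their covariant derivatives in $X$ in the direction $u$ are $J\alpha(u,v)$ and $J\alpha(u,w)$. We differentiate $\Pi(v,w)$ in $\fg$, using \eqref{Pi} and the fact that $J$ and the second fundamental form of $X$ are parallel. By \eqref{brackets}, the $\fk$-component of the derivative is
\[
[w,\alpha(u,v)]+[v,\alpha(u,w)]+[u,\alpha(v,w)].
\]
This proves the first claim. The Weingarten equation of $X$ gives
\[
\ip{(\nabla_u\Pi)(v,w)}{Jy}=(\nabla_u\alpha)(v,w,y)-E(v,w;u,y),
\]
which contains the first equality in \eqref{cod}. By the Codazzi equation of $L\subset\fg$, the left hand side is symmetric in $u,v,w$. In particular $\ip{(\nabla_w\Pi)(u,u)}{Ju}=\ip{(\nabla_u\Pi)(w,u)}{Ju}$, that is,
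\[
(\nabla_w\alpha)(u,u,u)+E(u,u;u,w)=(\nabla_u\alpha)(u,u,w).
\]
By \eqref{Ecube} this is the second equality in \eqref{cod}.
\end{proof}

\section{The Dupin identity and a Weyl identity}\label{sec3}
In this section $L$ is a taut Lagrangian submanifold. We keep the point $p$ fixed, and $\partial_w$ denotes the derivative of a function of $u\in V$ in the direction $w\in V$.

\subsection{The Dupin identity}
Taut submanifolds are Dupin \cite{pinkall}. We use the following frame-free form of this fact.

\begin{lemma}\label{dupin}
For every $u\in V$ there is $b\in V$ with $(\nabla_u\Pi)(u,u)=3\Pi(u,b)$.
\end{lemma}
\begin{proof}
Let $\eta$ be a normal vector which is orthogonal to the subspace $\Pi(u,V)$. Then $u$ lies in the kernel of the Hessian of $h_\eta|_L$. By Theorem~\ref{ozawa} there is a curve $c$ in $L$ with $c(0)=p$ and $c'(0)=u$ along which $h_\eta$ is constant. The normal component of $c'''(0)$ is $(\nabla_u\Pi)(u,u)+3\Pi(u,\nabla_uc')$. Hence $\ip{\eta}{(\nabla_u\Pi)(u,u)}=0$. As this holds for all such $\eta$, we get $(\nabla_u\Pi)(u,u)\in\Pi(u,V)$.
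\end{proof}

\subsection{The Weyl identity}
We now eliminate $\nabla\alpha$ from the Dupin identity.

\begin{theorem}\label{weyl}
There is a rational map $z$ from $V$ to $\fm$ such that, at every $u$ where $z$ is defined and for all $w\in V$,
\begin{align}
[u,z]&=0,\label{w1}\\
\ip{z}{w}&=\alpha(u,u,w),\label{w2}\\
\ip{Jz}{\partial_wz}&=\ip{u^3}{Jw}.\label{w3}
\end{align}
\end{theorem}
\begin{proof}
The equation in Lemma~\ref{dupin} is a linear system for $b$ whose coefficients are polynomials in $u$, and it is solvable for every $u$. By Cramer's rule it has a solution $b=b(u)$ which is a rational map. Put
\[
a=\alpha(u,u),\qquad z=a+Jb.
\]
Then \eqref{w2} is clear. By Lemma~\ref{codazzi} and \eqref{Pi}, the $\fk$-component of the Dupin identity is $[u,a]=[Ju,b]=-[u,Jb]$. This is \eqref{w1}. The $JV$-component gives
\begin{equation}\label{nabla}
\begin{aligned}
(\nabla_w\alpha)(u,u,u)&=3\alpha(u,b,w),\\
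(\nabla_u\alpha)(u,u,w)&=3\alpha(u,b,w)+\ip{u^3}{Jw}.
\end{aligned}
\end{equation}
We differentiate the quartic form $P(u)=(\nabla_u\alpha)(u,u,u)$ in two ways. Since $\partial_wa=2\alpha(u,w)$, the equations \eqref{nabla} give
\[
\partial_wP=(\nabla_w\alpha)(u,u,u)+3(\nabla_u\alpha)(u,u,w)=6\ip{\partial_wa}{b}+3\ip{u^3}{Jw}.
\]
On the other hand, the first equation in \eqref{nabla} with $w=u$ says that $P=3\ip{a}{b}$. So
\[
\partial_wP=3\ip{\partial_wa}{b}+3\ip{a}{\partial_wb}.
\]
Therefore $\ip{a}{\partial_wb}-\ip{\partial_wa}{b}=\ip{u^3}{Jw}$. The left hand side equals $\ip{Jz}{\partial_wz}$, and \eqref{w3} follows.
\end{proof}

\subsection{The Weyl identity in rank two}
\begin{proposition}\label{main}
If $X$ is irreducible of rank two, then $u^3\in V$ for all $u\in V$.
\end{proposition}
\begin{proof}
Suppose not. Then
\[
U=\{u\in V\mid u^3\notin V\text{ and $z$ is defined at $u$}\}
\]
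is open and dense in $V$. For $u\in U$ we have $s_1>s_2>0$, since otherwise $u^3$ would be a multiple of $u$. Furthermore,
\begin{equation}\label{line}
V\cap\Span\{e_1,e_2\}=\R u.
\end{equation}
By \eqref{w1} we have $z=c_0u+c_1u^3$, where $c_0$ and $c_1$ are rational functions of $u$. Thus
\[
z=\zeta_1s_1e_1+\zeta_2s_2e_2,\qquad\zeta_j=c_0+c_1t_j.
\]
Every symmetric polynomial in the pairs $(\zeta_1,t_1)$ and $(\zeta_2,t_2)$ is a rational function of $u$.

\smallskip

\emph{Step 1: $\zeta_1^2+t_1=\zeta_2^2+t_2$.} Differentiating \eqref{w1} gives $[w,z]+[u,\partial_wz]=0$. We take the inner product with $p_j$ and use $[u,p_j]=-s_jJe_j$ and $[z,p_j]=-\zeta_js_jJe_j$. The result is
\[
\ip{Je_j}{\partial_wz}=\zeta_j\ip{Je_j}{w}.
\]
Hence \eqref{w3} becomes
\[
\sum_{j=1}^2(\zeta_j^2+t_j)\,s_j\ip{Je_j}{w}=0\qquad\text{for all }w\in V.
\]
So the vector $\sum_j(\zeta_j^2+t_j)s_je_j$ is orthogonal to $JV$ and lies in $V$. By \eqref{line} it is a multiple of $u$, which proves the claim.

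\smallskip

We obtain two rational functions
\[
\lambda=\zeta_1^2+t_1=\zeta_2^2+t_2,\qquad\sigma=\zeta_1+\zeta_2.
\]
On $U$ they satisfy
\begin{equation}\label{diff}
\sigma(\zeta_1-\zeta_2)=t_2-t_1\neq0,\qquad 0<\sigma^2\leq2(\zeta_1^2+\zeta_2^2)<4\lambda.
\end{equation}

\emph{Step 2: $\lambda/\sigma^2$ is constant.} Let $C(u)=\alpha(u,u,u)$. By \eqref{w2} and \eqref{dt},
\[
C=\ip{z}{u}=\sum_j\zeta_jt_j,\qquad dC=3\ip{z}{\cdot\,}=\tfrac32\sum_j\zeta_j\,dt_j.
\]
Comparing these formulas gives $\sum_jt_j\,d\zeta_j=\frac12\sum_j\zeta_j\,dt_j$. After substituting $t_j=\lambda-\zeta_j^2$, the terms $\zeta_j^2\,d\zeta_j$ cancel, and we are left with
\[
\lambda\,d\sigma=\tfrac12\sigma\,d\lambda.
\]
So the rational function $\lambda/\sigma^2$ has vanishing differential and is constant. By \eqref{diff} the constant $\kappa=4\lambda/\sigma^2-1$ is positive.

\smallskip

\emph{Step 3: the contradiction.} We have $4\lambda=\sigma^2+(\zeta_1-\zeta_2)^2+2|u|^2$. Multiplying by $\sigma^2$ and using \eqref{diff} gives
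\begin{equation}\label{integral}
\kappa\,\sigma^4=2|u|^2\sigma^2+(t_1-t_2)^2.
\end{equation}
Here $(t_1-t_2)^2$ is a quartic form on $V$. Thus the rational function $\sigma$ is integral over the polynomial ring of $V$, and therefore it is a polynomial. Comparing degrees in \eqref{integral} shows $\deg\sigma\leq1$, and setting $u=0$ shows $\sigma(0)=0$. So $\sigma$ is a linear form. But \eqref{integral} also gives $\kappa\sigma^2\geq2|u|^2$ on $U$, and hence on all of $V$. This is impossible, since $\dim V\geq2$.
\end{proof}

\section{The classification}\label{sec4}
By Proposition~\ref{main} and Lemma~\ref{triple}, a taut Lagrangian submanifold in rank two is tangent to a real form. In this section we show that its second fundamental form is that of one of the examples, and that this determines it.

\subsection{The examples in the quadric}
Let $n\geq3$. We identify $\mathfrak{so}(n+2)$ with $\Lambda^2\R^{n+2}$, and $Q_n$ with the set of decomposable bivectors of length one. In computations in the quadric we use the standard inner product of $\Lambda^2\R^{n+2}$. This rescaling does not affect the vector $\alpha(u,v)$. We denote an oriented plane and its bivector by the same letter.

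\smallskip

At $p=x\wedge y$, with $x,y$ orthonormal, the space $\fm$ is spanned by the bivectors $v\wedge y$ and $x\wedge v$ with $v\perp x,y$. We have $J(v\wedge y)=x\wedge v$. In these terms
\begin{align*}
L(\Gamma,\phi)&=\{\cos\phi\;\Gamma+\sin\phi\;e\wedge e'\mid e\in\Gamma,\ e'\in\Gamma^\perp,\ |e|=|e'|=1\}\\
&=\{\xi\in Q_n\mid\ip{\xi}{\Gamma}=\cos\phi,\ \xi\wedge\Gamma=0\}.
\end{align*}
The second description shows that $L(\Gamma,\phi)$ is the intersection of $Q_n$ with an affine subspace. The first shows that it is an orbit of $\SO(2)\times\SO(n)$, diffeomorphic to $(\Sph^1\times\Sph^{n-1})/\Z_2$. This is an $\Sph^{n-1}$-bundle over a circle, so $b(L(\Gamma,\phi))=4$. For $\phi=\pi/2$ we get the real forms with $k=1$ in Table~\ref{table}.

\smallskip

Let $x,y,f$ be orthonormal and let $W$ be their orthogonal complement. Put $\varepsilon=f\wedge y$. The subspace
\begin{equation}\label{V1}
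V=\R\varepsilon\oplus(x\wedge W)
\end{equation}
is Lagrangian at $p=x\wedge y$. The $\SO(W)$-invariant cubic forms on $V$ are spanned by $\ip{u}{\varepsilon}^3$ and $\ip{u}{\varepsilon}|u|^2$. Hence an $\SO(W)$-invariant tensor $\alpha$ has the form
\begin{equation}\label{inv}
\alpha(\varepsilon,\varepsilon)=\mu_0\varepsilon,\qquad\alpha(\varepsilon,v)=\mu v,\qquad\alpha(v,v)=\mu|v|^2\varepsilon\qquad(v\in x\wedge W)
\end{equation}
with $\mu_0,\mu\in\R$.

\begin{lemma}\label{jet}
Let $\gamma=\cos\phi\;y+\sin\phi\;f$ and $\Gamma=x\wedge\gamma$. Then $L(\Gamma,\phi)$ is Lagrangian and contains $p$. Its tangent space at $p$ is \eqref{V1}, and its tensor $\alpha$ is given by \eqref{inv} with $\mu_0=\mu=\cot\phi$.
\end{lemma}
\begin{proof}
Put $\gamma'=\sin\phi\;y-\cos\phi\;f$. Then $p=\cos\phi\;\Gamma+\sin\phi\;x\wedge\gamma'$ and $\gamma\wedge\gamma'=\varepsilon$. For a unit vector $w\in W$ consider the curves
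\begin{align*}
&\cos\phi\;\Gamma+\sin\phi\;(\cos t\;x+\sin t\;\gamma)\wedge\gamma',\\
&\cos\phi\;\Gamma+\sin\phi\;x\wedge(\cos t\;\gamma'+\sin t\;w)
\end{align*}
in $L(\Gamma,\phi)$. Their velocities at $t=0$ are $\sin\phi\;\varepsilon$ and $\sin\phi\;x\wedge w$. So the tangent space is \eqref{V1}, and the orbit $L(\Gamma,\phi)$ is Lagrangian. Both curves have the acceleration
\[
-\sin\phi\;x\wedge\gamma'=-\sin^2\phi\;p+\sin\phi\cos\phi\;J\varepsilon.
\]
Since $L(\Gamma,\phi)$ is invariant under $\SO(W)$, the claim follows.
\end{proof}

\begin{proposition}\label{examples}
The submanifold $L(\Gamma,\phi)$ is tight. If $\phi\neq\pi/2$, it is not globally tight.
\end{proposition}
\begin{proof}
We have $gL(\Gamma,\phi)=L(\Gamma',\phi)$ with $\Gamma'=g\Gamma$. Let $g$ be close to the identity, and assume that the intersection is transversal and hence finite.

\smallskip

Suppose that the planes $\Gamma$ and $\Gamma'$ contain a common unit vector $e$. Then $\Gamma=e\wedge a$ and $\Gamma'=e\wedge a'$, where $a$ and $a'$ are nearby points of the unit sphere $\Sph^n\subset e^\perp$. The points $v\in\Sph^n$ at distance $\phi$ from both form a sphere of dimension at least $n-2\geq1$. All the planes $e\wedge v$ lie in the intersection, which contradicts finiteness.

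\smallskip

So $F=\Gamma+\Gamma'$ has dimension four, and every plane which meets both $\Gamma$ and $\Gamma'$ in a line lies in $F$. We identify the oriented planes in $F$ with $\Sph^2\times\Sph^2$ by writing $\xi=(\xi_++\xi_-)/\sqrt2$, where $\xi_+$ and $\xi_-$ are self-dual and anti-self-dual unit bivectors. The equations $\ip{\xi}{\Gamma}=\cos\phi$ and $\xi\wedge\Gamma=0$ become
\[
\ip{\xi_+}{\Gamma_+}=\ip{\xi_-}{\Gamma_-}=\cos\phi,
\]
and likewise for $\Gamma'$. Two circles of radius $\phi$ in $\Sph^2$ whose centres have distance less than $2\min(\phi,\pi-\phi)$ either coincide or meet in exactly two points. Since the intersection is finite, it consists of $2\cdot2=b(L(\Gamma,\phi))$ points.

\smallskip

Finally, choose $g\in\SO(n+2)$ with $g\Gamma=-\Gamma$. Then $gL(\Gamma,\phi)=L(\Gamma,\pi-\phi)$, and this is disjoint from $L(\Gamma,\phi)$ if $\phi\neq\pi/2$.
\end{proof}

\subsection{Rigidity}
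The first part of the next lemma is a classical observation of Kuiper on tight immersions.

\begin{lemma}\label{rigid}
Let $L\subset X$ be a taut Lagrangian submanifold and $p\in L$.
\begin{enumerate}
\item[(i)] If $\eta$ is normal to $L$ at $p$ and $\ip{\eta}{\Pi(\cdot,\cdot)}=0$, then $h_\eta$ is constant on $L$, and $\exp(t\eta)$ preserves $L$.
\item[(ii)] Let $L'$ be a Lagrangian submanifold through $p$ which is the intersection of $X$ with an affine subspace $\mathcal A\subset\fg$. If $L$ and $L'$ have the same tangent space and the same tensor $\alpha$ at $p$, then $L=L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{ozawa}, the component of the critical set of $h_\eta|_L$ through $p$ has dimension $n$, so it is all of $L$. Thus $\grad h_\eta$ is normal to $L$ everywhere, and the Killing field $-J\grad h_\eta$ is tangent to $L$.

(ii) Let $\eta$ be orthogonal to $\mathcal A-p$. Then $h_\eta$ is constant on $L'$. By \eqref{Pi}, $L$ and $L'$ have the same tensor $\Pi$ at $p$, so $\eta$ satisfies the assumption of (i). Hence $L\subset X\cap\mathcal A=L'$. Both manifolds are closed, connected and of dimension $n$, so they are equal.
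\end{proof}

\begin{theorem}\label{class}
Let $X$ be irreducible of rank two and let $L\subset X$ be a taut Lagrangian submanifold. Then $L$ is a real form, or $X$ is a quadric and $L=L(\Gamma,\phi)$ for some $\Gamma$ and $\phi$.
\end{theorem}
\begin{proof}
Fix $p\in L$. By Proposition~\ref{main} and Lemma~\ref{triple} we have $E=0$, and there is a real form $L_0$ through $p$ with tangent space $V$. For $\eta\in[V,V]\subset\fk$, the equation $E=0$ says that $\ip{\eta}{\Pi(\cdot,\cdot)}=0$. By Lemma~\ref{rigid}(i), the connected group $H$ generated by $[V,V]$ preserves $L$. It fixes $p$, and it acts on $V$ as the restricted holonomy group of the symmetric space $L_0$. So $\alpha$ is invariant under this holonomy group.

\smallskip

\emph{Case 1: $L_0$ is not the real form $(\Sph^1\times\Sph^{n-1})/\Z_2$ of a quadric.} By Table~\ref{table}, $L_0$ has no flat factor, and its restricted root system has rank one or is of type $A_1\times A_1$ or $B_2=C_2$. In each case the Weyl group contains $-1$. Hence every $u\in V$ is $H$-conjugate to $-u$, and so $\alpha(u,u,u)=0$. Thus $\alpha$ vanishes at $p$, and Lemma~\ref{rigid}(ii) gives $L=L_0$.

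\smallskip

\emph{Case 2: $X=Q_n$ and $L_0=(\Sph^1\times\Sph^{n-1})/\Z_2$.} We may write $p=x\wedge y$ so that $V$ is given by \eqref{V1}. Then $H$ acts as $\SO(W)$, and $\alpha$ has the form \eqref{inv}. We claim that $\mu_0=\mu$.

\smallskip

Choose a unit vector $w\in W$, and put
\[
u=\varepsilon+x\wedge w\in V,\qquad\eta_\pm=x\wedge y\pm f\wedge w\in\fk.
\]
By Wirtinger's inequality, $h_{\eta_+}\leq1$ on $Q_n$. Equality holds exactly on the set $\ell$ of complex lines in $\Span\{x,y,f,w\}$, for the complex structure with $x\mapsto y$ and $f\mapsto w$. The set $\ell$ is a round $2$-sphere through $p$. It lies in the affine space $p+\Span\{u,Ju,\eta_-\}$, and its tangent plane at $p$ is $\Span\{u,Ju\}$.

\smallskip

The Hessian of $h_{\eta_+}$ on $Q_n$ at $p$ therefore has $u$ in its kernel. Since $\eta_+\in\fk$, the Hessian of $h_{\eta_+}|_L$ is its restriction to $V$. By Theorem~\ref{ozawa} there is a curve $c$ in $L$ with $c(0)=p$ and $c'(0)=u$ along which $h_{\eta_+}=1$. This curve lies in $\ell$, so $c''(0)\in\Span\{u,Ju,\eta_-\}$. The $JV$-component of $c''(0)$ is $J\alpha(u,u)$. Hence
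\[
\alpha(u,u)=(\mu_0+\mu)\,\varepsilon+2\mu\;x\wedge w
\]
is a multiple of $u$, which means $\mu_0=\mu$.

\smallskip

Choose $\phi\in(0,\pi)$ with $\cot\phi=\mu$. By Lemma~\ref{jet} and Lemma~\ref{rigid}(ii) we get $L=L(\Gamma,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Lemma~\ref{taut} and Theorem~\ref{class}, every tight Lagrangian submanifold is one of those listed. Real forms are globally tight and hence tight. By Proposition~\ref{examples}, the submanifolds $L(\Gamma,\phi)$ with $\phi\neq\pi/2$ are tight but not globally tight.
\end{proof}

The proof also shows that in these spaces a Lagrangian submanifold is tight if and only if it is taut. For the Lagrangian submanifolds studied in \cite{siffert} we obtain the following.

\begin{corollary}
The Gauss image in $Q_n$ of a closed isoparametric hypersurface of $\Sph^{n+1}$, $n\geq3$, is tight if and only if the hypersurface has at most two distinct principal curvatures.
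\end{corollary}
\begin{proof}
Let $d$ be the number of distinct principal curvatures. For $d\leq2$ the Gauss image is a real form \cite{mo}. For $d\geq3$ the invariant $B\otimes B^{-1}$ has the non-real eigenvalue $e^{2\pi i/d}$ \cite{siffert}. By Remark~\ref{quadric} and Proposition~\ref{main}, the Gauss image is then not taut, and hence not tight.
\end{proof}

\section*{Appendix: An example in rank three}
Theorem~\ref{weyl} holds in every rank, but Proposition~\ref{main} does not extend to all Hermitian symmetric spaces. Let $X=\Sph^2\times\Sph^2\times\Sph^2$ and
\[
L=\{(x_1,x_2,x_3)\in X\mid x_1+x_2+x_3=0\}\cong\SO(3).
\]
This is the zero level of the moment map of the diagonal action of $\SO(3)$. It is a single orbit and hence Lagrangian. It is known from Floer theory, see Smith \cite{smith}.

\smallskip

The submanifold $L$ is the image of the Stiefel manifold of orthonormal pairs in $\R^3$ under an injective linear map. So its height functions are the functions $R\mapsto\operatorname{tr}(AR)$ on $\SO(3)$ with $\operatorname{rank}A\leq2$. Such a function is Morse exactly when $A$ has two distinct non-zero singular values, and it then has $4=b(L)$ critical points. Hence $L$ is taut.

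\smallskip

The tangent vectors of $L$ are $u=(v\times x_j)_j$ with $v\in\R^3$, and $u^3=(|v\times x_j|^2\,v\times x_j)_j$. Let $v$ be a unit vector in the plane of the $x_j$ which is orthogonal to $x_1$. The three components of $u^3$ then add up to $\frac34\,v\times x_1\neq0$, so $u^3$ is not tangent to $L$.

\smallskip

We make no claim as to whether this example is tight. It shows that an extension of our argument to irreducible spaces of higher rank has to use irreducibility in an essential way.

\end{document}
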